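# Pair Superfluidity in Three-Level Jaynes-Cummings-Hubbard Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

A coupled-cavity array containing $\Xi$-type three-level atoms has been conjectured to support a pair superfluid when the ratio $\beta$ of the two transition dipole moments exceeds $\sqrt2$. We prove that this phase exists on the cubic lattice in the thermodynamic limit. At zero detuning, for $\sqrt2<\beta<\beta_c\approx1.81$ and weak but fixed hopping, there is a band of chemical potentials in which every ground state has long-range order of photon pairs and exponentially decaying single-photon correlations. The threshold $\beta_c$ is determined by an explicit quintic. Above it the pairs attract, and the pair condensate vanishes as the hopping tends to zero. The proofs apply to the full Hamiltonian, with no photon cutoff.

## Introduction

Jaynes-Cummings-Hubbard (JCH) arrays have been studied for two decades as a setting for strongly correlated light, beginning with the prediction of a superfluid-Mott insulator transition of polaritons [1–3]. Prasad and Martin [4] replaced the two-level atom in each cavity by a three-level cascade. They showed that the on-site two-body interaction becomes attractive for $\beta>\sqrt2$, while a three-body repulsion persists. Their mean-field theory leaves only a line between the vacuum and the second Mott lobe. By analogy with the three-body constrained Bose-Hubbard model [5,6], they conjectured that this line opens into a narrow band of pair superfluid. Lahiri *et al.* [7] later found numerical evidence for such a band with anharmonic atoms, using the density matrix renormalisation group in one dimension and four-site cluster mean-field theory in two. We know of no proof that the phase exists.

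In this work we prove its existence in three dimensions. We also show that two-body attraction is not the whole criterion. The interaction between *pairs* changes sign at a second threshold $\beta_c$, beyond which the band collapses. The main difficulty is that perturbation theory does not control the long-distance behaviour of a gapless phase, and the model lacks the particle-hole symmetry used in proofs by reflection positivity [8]. We instead adapt to composite lattice particles the strategy of a recent proof of condensation in the hard-sphere gas [9].

## Results

### Polariton Pairs in the Three-Level Cavity Array

We consider the model of Ref. [4] at zero detuning, on a periodic cubic lattice of $L^3$ cavities. Energies are in units of the lower atom-photon coupling, and $\mu$ is measured from the cavity frequency:

$$H=\sum_x(h_x-\mu n_x)-\kappa\sum_eT_e,\qquad h=\big(|1_a\rangle\langle0_a|+\beta|2_a\rangle\langle1_a|\big)a+\text{h.c.}\tag{1}$$

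Here $T_e=a_x^\dagger a_y+a_y^\dagger a_x$ for each nearest-neighbour bond $e=xy$, and $n_x$ counts photons and atomic excitations. Ground states are taken over all polariton numbers.

The lowest energy of $n\ge1$ polaritons in one cavity is $E_n=-\sqrt{(n-1)\beta^2+n}$. With $\Omega=\sqrt{\beta^2+2}$,

$$(n\Omega/2)^2-E_n^2=(n-2)\left[1+(n-2)\Omega^2/4\right].$$

For $\beta>\sqrt2$ this is positive unless $n=2$. Hence $K_x=h_x+\Omega n_x/2$ vanishes on the vacuum $|0\rangle$ and on the lowest two-polariton state $|\mathrm p\rangle$. If $P_x$ projects onto these two states, then for some $g>0$

$$K_x\ge g\,n_x(1-P_x).\tag{2}$$

Put $b=|0\rangle\langle\mathrm p|$ and $\nu=b^\dagger b$, and parametrise the chemical potential by

$$\mu=-\Omega/2+\kappa^2\left[\varepsilon/2-3(t+t')\right].\tag{3}$$

At second order in $\kappa$ the pairs are governed by $\kappa^2\big(\sum_eh^{\rm p}_e-\varepsilon\sum_x\nu_x\big)$, where

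$$h^{\rm p}_{xy}=t\left(\nu_x+\nu_y-2\nu_x\nu_y-b_x^\dagger b_y-b_y^\dagger b_x\right)+u\,\nu_x\nu_y.\tag{4}$$

The term multiplying $t$ is non-negative. In the Methods section we show that, with $w=\Omega^2$,

$$t=\frac{5w-4}{\Omega^3(w-4)},\qquad t'=t+\frac1{2\Omega},\qquad u=\frac{\mathcal P(w)}{\Omega^3(w-4)(4w-1)(w-1)^2},\tag{5}$$

$$\mathcal P(w)=136-146w+576w^2+194w^3-25w^4-6w^5.\tag{6}$$

The function $\mathcal P(w)/w^3$ is strictly decreasing for $w\ge4$, and $\mathcal P(5.27)>0>\mathcal P(5.28)$. Its unique zero in this range, $w=\beta_c^2+2$, defines $\beta_c\approx1.81$. The pairs repel ($u>0$) for $\sqrt2<\beta<\beta_c$ and attract for $\beta>\beta_c$.

### Phase Diagram at Weak Hopping

A pair superfluid has off-diagonal long-range order [10] in $a^2$ but not in $a$. The second property holds whatever the sign of $u$. Distances are measured in the maximum norm.

**Theorem 1.** *Let $\beta>\sqrt2$. For sufficiently small $\kappa>0$ and $|\mu+\Omega/2|\le\kappa$, every ground state satisfies*

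$$|\langle a_x^\dagger a_y\rangle|\le Ce^{-|x-y|},\tag{7}$$

*with $C$ independent of $L$.*

#### Pair-Pair Repulsion

**Theorem 2.** *Let $\sqrt2<\beta<\beta_c$. There are constants $\varepsilon_0,c,C>0$ with the following property. For each $\varepsilon_1\in(0,\varepsilon_0)$ there is $\kappa_1>0$ such that, if $\varepsilon\in[\varepsilon_1,\varepsilon_0]$ and $0<\kappa\le\kappa_1$, then for all sufficiently large $L$ every ground state has density between $c\varepsilon$ and $C\varepsilon$ and satisfies*

$$\frac1{L^6}\sum_{x,y}\langle a_x^{\dagger2}a_y^2\rangle\ge c\,\varepsilon^3.\tag{8}$$

The hopping is held fixed as $L\to\infty$. Theorems 1 and 2 therefore establish a pair superfluid on an open region of the $(\kappa,\mu)$ plane, a band whose width in $\mu$ is of order $\kappa^2$.

The proof shows that the ground-state distribution contains, in most large blocks, a few pairs that move between neighbouring blocks exactly independently. Shifting a chain of these pairs transfers one pair over an arbitrary distance. In three dimensions there are so many possible chains that this transfer changes the distribution only by a bounded amount.

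#### Pair-Pair Attraction

**Theorem 3.** *Let $\beta>\beta_c$ and let $\varepsilon$ lie in a bounded interval. For sufficiently small $\kappa$, uniformly in $L$, every ground state satisfies $|\langle a_x^{\dagger2}a_y^2\rangle|\le C\kappa^{1/2}$ for $x\ne y$. Its density is within $C\kappa/|\varepsilon-3u|$ of $0$ if $\varepsilon<3u$, and of $2$ if $\varepsilon>3u$.*

The rise from the vacuum to the second Mott lobe is thus compressed into a range of $\mu$ of order $\kappa^3$. Since the bound (8) is independent of $\kappa$, $\beta_c$ is the exact threshold for a pair condensate that survives as $\kappa\to0$.

## Discussion

The reduction of tightly bound boson pairs to a spin model of the form (4) is familiar from the constrained Bose-Hubbard model [5]. In the JCH array the three-body repulsion is finite and is tied to $\beta$. Virtual three-polariton states then generate an attraction between pairs, which produces the second threshold.

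The closest rigorous results concern other systems. Mishra and Senthilkumar [11] proved pair order in the strongly attractive fermionic Hubbard model at half filling, by comparison with a reflection-positive Heisenberg magnet. Ref. [9] treats purely repulsive particles in the continuum. From that work we take the scheme of replacing individual trajectories, shifting particles along random routes, and making detours around unusable regions. The averaging over routes goes back to Refs. [12–14]. The additional ingredients here are a local energy bound for pairs that can dissociate, and an exact decoupling of the replaced trajectories.

The proofs use zero detuning only to verify Eq. (2) and to compute the coefficients. They apply to any level spacings for which Eq. (2) holds, with $\Omega=-E_2$, and $u>0$. For equally spaced levels these conditions hold *at every detuning* when $\beta$ is slightly above $\sqrt2$. Indeed, at $\beta=\sqrt2$ the atom is a harmonic oscillator truncated after two quanta, so $E_2=2E_1<0$ and $E_n>nE_1$ for $n\ge3$, while $E_n\ge-C\sqrt n$. Increasing $\beta$ lowers $E_2$, which gives Eq. (2). In the expression $u=2(t+t'-f)$ derived below, $t>0$ by positivity of the resolvent, $t'$ diverges as $\beta\downarrow\sqrt2$, and $f$ stays bounded.

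Several questions remain open. Theorem 2 covers the dilute side of the band and does not treat planar arrays. Its constants are not optimised, and we expect the condensate density to be of order $\varepsilon$. Theorem 3 bounds the condensate but does not show that it is exactly zero.

## Methods

We write $A^r$ for the set of sites within distance $r$ of $A$, and $n(A)$, $K(A)$, $\nu(A)$ for sums over $A$. The constants $c,C>0$ depend only on $\beta$ unless stated otherwise.

A configuration $\zeta$ lists the atomic level and photon number at every site. After the sign change $|j_a\rangle\to(-1)^j|j_a\rangle$, all off-diagonal elements of $H$ are non-positive. By the Perron-Frobenius theorem, each number sector has a unique, positive, translation-invariant lowest state. Our observables conserve number, so it suffices to treat a ground state $\Psi$ of this form, with energy $E$.

### Effective Pair Hamiltonian

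We call states in the range of $1-P_x$ defects. For $e=xy$, let $P_e=P_xP_y$. A hop changes the parity of both sites, so $P_eT_eP_e=0$. The finite-rank operator

$$S_e=(K_x+K_y)^{-1}T_eP_e-\text{h.c.}$$

satisfies $[K,S_e]=T_eP_e+P_eT_e$, where $K=\sum_xK_x$. We use the local transformation $U=\prod_ee^{\kappa S_e}$ [15], arranged in a bounded number of layers of disjoint bonds. It enlarges a support $X$ by a bounded distance, to a set denoted $X^+$. Each factor conserves number, so for any increasing function $\varphi$

$$U^\dagger\varphi(n(X))U\le\varphi(n(X^+)),\tag{9}$$

and likewise with $U$ and $U^\dagger$ exchanged.

Expand $U^\dagger HU$ term by term. Each coefficient and remainder has a bounded support $X$, conserves $n(X)$, and is bounded by $C(1+n(X))$. The first-order terms sum to $-\kappa\sum_e(1-P_e)T_e(1-P_e)$. Between defect-free states, the second-order hopping terms sum to $-\kappa^2TK^{-1}T$, with $T=\sum_eT_e$.

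Express the defect-free block of each local second-order coefficient in products of the operators $b$, $b^\dagger$ and $\nu$ on distinct sites. What is left has a vanishing defect-free block. By Eq. (2) and the Cauchy-Schwarz inequality, it is bounded by $C\kappa+C\kappa^{-1}K(X)$. Therefore

$$\kappa^{-2}U^\dagger HU=\kappa^{-2}K+\sum_eh_e^{\rm p}-\varepsilon\sum_x\nu_x+\sum_xW_x,\qquad\pm W_x\le C\kappa\left[1+\kappa^{-2}K(x^+)\right],\tag{10}$$

with $W_x$ supported in $x^+$.

To find the coefficients we use the original signs. In the basis $|2_a,0\rangle,|1_a,1\rangle,|0_a,2\rangle$ we have $|\mathrm p\rangle=(\beta,-\Omega,\sqrt2)/(\sqrt2\,\Omega)$. The one-polariton states $|\pm\rangle$ have energies $\pm1$, with $\langle\pm|a^\dagger|0\rangle=1/\sqrt2$ and $A_\pm=\langle\pm|a|\mathrm p\rangle=(2\mp\Omega)/2\Omega$. The pair hopping amplitude, and the energy gained on a bond holding one pair, are

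$$t=\frac12\sum_{i,j=\pm1}\frac{A_iA_j}{\Omega+i+j},\qquad t'=\frac12\sum_{i,j=\pm1}\frac{A_i^2}{\Omega+i+j}.$$

A bond holding two pairs gains $2f$, where $f=\sum_\pm A_\pm^2G(2\Omega\pm1)$ and $G(z)=\langle\mathrm p|a(z+h)^{-1}a^\dagger|\mathrm p\rangle$. On three-polariton states $h^3=(2w-1)h$, so

$$G(z)=\frac{m_0}z+\frac{m_2/z-m_1}{z^2-2w+1},$$

where the moments $m_j=\langle\mathrm p|ah^ja^\dagger|\mathrm p\rangle$ are

$$m_0=\frac{3w+4}{2w},\qquad m_1=-\frac{2(w+1)}\Omega,\qquad m_2=\frac{3w^2+w+1}w.$$

This gives

$$f=\frac{10w^4+120w^3+84w^2-w+30}{2\Omega^3(4w-1)(w-1)^2}.$$

Collecting terms yields Eqs. (3)–(6), with $u=2(t+t'-f)$.

### Local Energy Bounds

In this subsection $u>0$, $\varepsilon>0$ is small, and $\kappa\le\varepsilon^3$. Put $\xi=\varepsilon^{-1/2}$, $\mathcal H=\kappa^{-2}(H-E)$ and $\widetilde{\mathcal H}=U^\dagger\mathcal HU$. Define the non-negative local energy

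$$\mathcal F(A)=\kappa^{-2}K(A)+\sum_{e\subset A}h_e^{\rm p}.$$

**Lemma 1.** *For every cube $Q$, $\;n(Q)\mathbf 1_{n(Q)\ge3}\le C|Q|\mathcal F(Q)$.*

*Proof.* Both sides conserve the set of defect sites. If this set is not empty, the claim follows from Eq. (2).

Otherwise we argue in the manner of Ref. [16]. Let $\Phi(x_1,\dots,x_k)$ be a wavefunction of $k\ge2$ pairs, extended by zero where two positions coincide. Its energy is at least $\min(t,u/2)\sum_i\|\nabla_i\Phi\|^2$. Fix all coordinates except $x_i$. Then $\Phi$ vanishes at some point of $Q$. The effective resistance between any two sites of a three-dimensional cube is bounded uniformly in its size, so $\max_{x_i}|\Phi|^2\le C\sum_{x_i}|\nabla_i\Phi|^2$. Summation gives $k\|\Phi\|^2\le C|Q|\sum_i\|\nabla_i\Phi\|^2$. ∎

Averaging over translates of a cube of side $r\le\xi$ gives

$$n(A)\le Cr^{-3}|A^\xi|+Cr^3\mathcal F(A^\xi).\tag{11}$$

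**Lemma 2.** *For every set $A$,*

$$\mathcal F(A)\le C\widetilde{\mathcal H}+C\varepsilon^2|A^\xi|.\tag{12}$$

*Proof.* Choose $0\le\chi_x\le1$, equal to $0$ on $A$ and to $1$ outside $A^{\xi/2}$, with second differences at most $C\xi^{-2}$. On each site of $A^{\xi/2}$, apply the quantum channel that resets defects to the vacuum and damps the pair amplitude by $\chi_x$. It acts as $K_x\to0$, $b_x\to\chi_xb_x$ and $\nu_x\to\chi_x^2\nu_x$. Hence

$$h^{\rm p}_{xy}\to\chi_x\chi_yh^{\rm p}_{xy}+t(\chi_x-\chi_y)(\chi_x\nu_x-\chi_y\nu_y)+(2t-u)\chi_x\chi_y(1-\chi_x\chi_y)\nu_x\nu_y.$$

The middle terms sum to at most $C\varepsilon\nu(A^\xi\setminus A)$. The last term is at most $Ch^{\rm p}_{xy}$, and vanishes on bonds inside $A$. The resulting state has energy at least $E$, so Eq. (10) gives

$$\begin{aligned}\mathcal F(A)\le{}&\widetilde{\mathcal H}+\varepsilon\nu(A)+C\left[\mathcal F(A^\xi)-\mathcal F(A)\right]\\&+C\varepsilon\nu(A^\xi\setminus A)+C\kappa\left[|A^\xi|+\mathcal F(A^\xi)\right].\end{aligned}\tag{13}$$

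Apply Eq. (11) with $r^3$ a small multiple of $1/\varepsilon$, and move $C\mathcal F(A)$ to the left, as in the hole-filling method [17]. For some $\vartheta<1$ we obtain

$$\mathcal F(A)\le\vartheta\mathcal F(A^{2\xi})+C\widetilde{\mathcal H}+C\varepsilon^2|A^{2\xi}|.$$

Iteration proves Eq. (12), since $|A^{k\xi}|\le Ck^3|A^\xi|$. ∎

We next return to the original variables. A hop on $e$ is *regular* if $e$ holds exactly two polaritons and the rest of $e^1$ is empty. Let $J(A)$ be the sum of $\kappa^{-1}T_e$ over bonds meeting $A$, and let $J_{\rm irr}(A)$ be its restriction to irregular hops. Let $\mathcal N_r(A)$ count the polaritons in $A$, except those belonging to an on-site pair with no third polariton within distance $r$.

**Lemma 3.** *Let $A$ be a union of cubes of side at least $\xi$, let $\mathcal Y=\mathcal H+\varepsilon^2|A|$, and let $1\le r\le\xi$. Then*

$$J_{\rm irr}(A)\le C\mathcal Y,\qquad\mathcal N_r(A)\le Cr^3\mathcal Y,\qquad n(A),\,J(A)\le C\varepsilon^{-1}\mathcal Y.\tag{14}$$

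*There is also a constant $R$ such that, for any union $A$ of disjoint blocks of side $\ell=R\xi$,*

$$n(A)\ge c\varepsilon|A|-C\varepsilon^{-1}\mathcal H.\tag{15}$$

*Proof.* Locally $U=1+O(\kappa)$ in norm. For $j=1,3$, Eq. (2) and $P_eT_eP_e=0$ therefore give

$$\kappa^{-1}U^\dagger T_e\mathbf 1_{n(e^1)\ge j}U\le C\kappa^{-2}K(e)+Cn(X)\mathbf 1_{n(X)\ge j},\qquad X=(e^1)^+.$$

An irregular hop with $n(e^1)\le2$ has $n(e)=1$. Such hops, and the lone polaritons counted by $\mathcal N_r$, are controlled by $U^\dagger\mathbf 1_{n_x=1}U\le CK_x+C\kappa^2$. The bounds (14) now follow from Eq. (9) and Lemmas 1 and 2. For $\mathcal N_r$ we average Lemma 1 over cubes of side $4r+C$, and for $n$ and $J$ we use Eq. (11) with $r^3=1/\varepsilon$.

For Eq. (15), first empty $A$ with the channel above. Then fill each block with the product state $\prod_x\big(\sqrt{1-\phi_x^2}\,|0\rangle+\phi_x|\mathrm p\rangle\big)$. Take $\phi^2=\varepsilon/6u$ in the bulk, falling linearly in $\phi$ to zero over a boundary layer of width $\xi$. By Eq. (4), this adds

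$$-\varepsilon^2|A|/12u+C\varepsilon^2|A|/R$$

to the right side of Eq. (13). The terms there involving the layer $A^\xi\setminus A$ are at most $C\widetilde{\mathcal H}+C\varepsilon^2|A|/R$, by Eqs. (11) and (12). For large $R$ we obtain $\varepsilon\nu(A)\ge c\varepsilon^2|A|-C\widetilde{\mathcal H}$. Applying this to slightly smaller blocks and using Eq. (9) completes the proof. ∎

Taking $A$ to be the whole lattice proves the density bounds in Theorem 2.

### Imaginary-Time Histories

The ground state defines a stationary reversible Markov chain with rates $|H_{\zeta\zeta'}|\Psi(\zeta')/\Psi(\zeta)$ and one-time distribution $\Psi^2$. The probability of a history in a time window is proportional to the values of $\Psi$ at its two ends, times the product of the local weights along it.

Let $V$ be diagonal. Let $\#$ count the hops of a specified type, closed under reversal, and let $J$ be the corresponding part of $\kappa T$. The Feynman-Kac formula gives

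$$\mathbb E\exp\Big(\int_0^sV+\lambda\,\#\Big)\le\exp\Big(s\max\operatorname{spec}\big[V+(e^\lambda-1)J-(H-E)\big]\Big).\tag{16}$$

If $V$ and $J$ differ between successive time intervals, the bounds multiply.

### Decay of Single-Photon Correlations

We prove Theorem 1. Emptying a set $A$ shows that the Hamiltonian of its complement is bounded below by $E$. Since $\pm T_e\le n(e)$, it follows that $K(A)\le H-E+C\kappa[K(A^1)+|A^1|]$. Iterating,

$$K(A)\le2(H-E)+C\kappa|A|.\tag{17}$$

In particular, $n_x\le C(H-E+1)$. The vector $n_x^{k/2}\Psi$ has excess energy at most $C_k\langle(1+n_x)^k\rangle$, by the ground-state equation and translation invariance. By induction, every moment of $n_x$ is bounded uniformly in $L$.

Put $e^{-\lambda}=\kappa^{1/2}$. Divide space-time into cells, each a site times an interval of length $2\lambda/g$. A cell is *active* if $n_x$ is odd at some time within it. An active cell is either odd throughout or contains a hop.

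Given $j$ cells, apply Eq. (16) with $V$ equal to $g/4$ times the number of odd sites among them, counting all hops that touch them. Each active cell contributes at least $\lambda/2$ to the exponent. By Eq. (17), the spectral maximum is at most $C\kappa^{1/2}$ per site. Hence all $j$ cells are active with probability at most $(2\kappa^{1/4})^j$, and connected clusters of active cells are finite.

We now use an argument from topological error correction [18]. Let $k=|x-y|$. Let $\mathcal O$ be the set of configurations whose odd sites are the boundary, modulo 2, of some bond set $\Gamma$ containing fewer than half the bonds of every self-avoiding $k$-step path from $x$.

The operator $a_x^\dagger a_y$ cannot connect two configurations in $\mathcal O$. If it did, the symmetric difference of their bond sets would contain a path from $x$ to $y$. One of the two sets would then contain at least half of its first $k$ bonds.

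For a history up to time zero, consider the active clusters that reach time zero. Let $\Gamma$ be the set of bonds carrying an odd number of their hops. Every hop activates the cells at both its ends, so the boundary of $\Gamma$ is exactly the set of sites that are odd at time zero.

If the final configuration is outside $\mathcal O$, the clusters lying over some $k$-step path contain at least $k/2$ cells. At most $jC^j$ clusters of size $j$ reach time zero and lie over a given site. Using half of each cell's probability factor to sum over clusters gives

$$\mathbb P(\mathcal O^c)\le6^k(2\kappa^{1/4})^{k/4}\Big[1+\sum_{j\ge1}jC^j(2\kappa^{1/4})^{j/2}\Big]^{k+1}\le(C\kappa^{1/16})^k.$$

The Cauchy-Schwarz inequality and the moment bound give $|\langle a_x^\dagger a_y\rangle|\le C\,\mathbb P(\mathcal O^c)^{1/2}$, which proves Eq. (7). ∎

### Replacing the Trajectory of a Pair

This subsection and the next two prove Eq. (8). Time is now measured in units of $\kappa^{-2}$. Partition the lattice into blocks of side $\ell=R\xi$, up to rounding, and set

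$$D=\varepsilon\ell^3,\qquad\tau=\sigma/\varepsilon,\qquad r=(\eta/\varepsilon)^{1/3},\qquad s_0=r^{1/2}.$$

The small constants $\eta$ and $\sigma$ are chosen below, and $c,C$ do not depend on them. As $\varepsilon\to0$, both $D$ and $s_0$ diverge. The notation $o(1)$ refers to this limit, with $\kappa$ sufficiently small for each $\varepsilon$.

**Updates.** Two polaritons form a *clean pair* on $[-s,s]$ if they are together at both ends, always occupy the same or adjacent sites, and never share a site with a third polariton. The *position* of the pair is the last site at which they were together.

An *update* is labelled by a site $x$ in a block $B$ and a time $s\in[\tau,2\tau]$. It is *live* if a clean pair on $[-s,s]$ starts at $x$ and ends in $B^\ell$. It is *applicable* if the position of that pair also remains in $B^{3\ell}$.

Let $q$ be the normalised weight of paths of two polaritons alone on the lattice, with the same end configurations and the same restrictions. An applicable update draws a proposal from $q$. The proposal replaces the old trajectory unless it *overlaps* another polariton, meaning that they share a site at some time. The interactions are on-site, so the weights of non-overlapping trajectories factorise exactly. Given the rest of the history, the pair therefore has law $q$ conditioned on non-overlap. It follows that every update preserves $\mathbb P$.

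**The proposal law.** Fix $\varepsilon$ and let $\kappa\to0$. Apply second-order perturbation theory to the finite matrix describing two polaritons with positions in a prescribed set. Up to a scalar factor, its propagator converges to that of a random walk killed outside the set, with rate $t$ per direction and on-site state $|\mathrm p\rangle$.

By inclusion-exclusion, the sets of positions visited in successive unit time intervals converge in law to those of a random walk bridge confined to $B^{3\ell}$. These sets take finitely many values. The convergence is therefore in total variation, uniformly in the end points and in $s$. It also holds after conditioning on the configuration at time zero.

Consider a bridge from $x$ to $z$ of duration $s'\in[\tau,4\tau]$, with $|x-z|\le C\ell$. For $k\le s'/2$, the probability that it comes within distance one of $y$ during $[k,k+2]$ is at most

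$$\frac C{(1+k)^{3/2}}\exp\Big(-\frac{|y-x-(z-x)k/s'|}{\sqrt{1+k}}\Big).\tag{18}$$

To see this, tilt the jump rates so that the mean end point is $z$. The tilt is $o(1)$ and leaves the bridge unchanged. By the local limit theorem, the first two thirds of the bridge have bounded density with respect to the tilted walk. A further tilt of size $(1+k)^{-1/2}$ gives Eq. (18). The same comparison and Doob's inequality show that the bridge stays within $\ell$ of the segment from $x$ to $z$ with probability $1-O(\sigma)$. Confinement therefore changes only the constant.

Define a *special* proposal law $q_*$ as follows. Choose uniformly among $B$ and its six neighbours, and choose a site $z$ uniformly in that block. Then condition $q$ on having two photons at $z$ at time zero. The local limit theorem bounds the probability of this condition below by a $\sigma$-dependent multiple of $\ell^{-3}$. Hence

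$$q\ge\theta q_*$$

for some $\theta=\theta(\sigma)\in(0,1/2]$.

**Abundance of movable pairs.** Fix $p>0$. An update $(x,s)$ is *mobile* if it is applicable, no third polariton is within distance $r$ of $x$ at time $-s$, and a special proposal overlaps another polariton with probability at most $p$. A block $B$ is *rich* if

$$\int_\tau^{2\tau}\#\{x\in B:(x,s)\text{ is mobile}\}\,ds\ge c_1\tau D,\qquad\int_{-2\tau}^{2\tau}n(B^{12\ell})\le C_1\tau D.$$

**Lemma 4.** *There are constants $\eta,c_1,C_1$ such that, for each $p$ and all sufficiently small $\sigma$, the following holds for small $\varepsilon$ and $\kappa$. If $S$ is a set of blocks at least 30 blocks apart, then none of them is rich with probability at most $Ce^{-c\sigma D|S|}$.*

*Proof.* Let $A$ be the union of the blocks and let $A'=A^{12\ell}$. Insert the bounds of Lemma 3 into Eq. (16), taking the coefficient of each observable small enough that $\mathcal H$ absorbs it. Since $\tau\varepsilon^2|A|\approx\sigma D|S|$, the following hold outside an event of probability $Ce^{-c\sigma D|S|}$:

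$$\begin{gathered}\int_{-2\tau}^{-\tau}n(A)\ge c\tau D|S|,\qquad\int n(A')+\#_{\rm hops}\le C\tau D|S|,\\\int\mathcal N_r(A')\le C\eta\tau D|S|,\qquad\#_{\rm irr}\le C\sigma D|S|.\end{gathered}\tag{19}$$

Unmarked integrals and the hop counts refer to $A'$ and the window $[-2\tau,2\tau]$.

We also need to bound the number of polaritons that travel far, for which we use forward and backward martingales [19]. Label the polaritons, letting each hop move a uniformly chosen label from its source site. The labelled chain is again reversible. Let $\phi$ equal $1$ on $A$ and fall to $0$ at distance $\ell$, with slope $1/\ell$. For label $i$, twice any increment of $\phi(x_i)$ is a sum of increments of its forward and backward martingales. If the label visits both $A$ and $\{\phi=0\}$, one of these martingales therefore reaches absolute value $1/2$.

Stop each forward martingale at that level, and let $Z$ count those that reach it. Their jumps are at most $1/\ell$ and are never simultaneous. Form the exponential supermartingale of their sum with independent random signs, and average over the signs. This gives

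$$\mathbb E\,e^{c'Z-\ell^{-2}\mathcal C}\le1,$$

where $c'=\log\cosh\frac12$ and $\mathcal C$ is the compensator of $\#_{\rm hops}$. We also have $\mathbb E\,e^{\ell^{-2}(\mathcal C-2\#_{\rm hops})}\le1$. By the Cauchy-Schwarz inequality, $\mathbb E\,e^{c'Z/2-\ell^{-2}\#_{\rm hops}}\le1$. The backward martingales obey the same bound. Thus, up to another exceptional event of the same probability, at most $C\sigma D|S|$ polaritons travel that far.

We now count per block of $S$, averaging over $s$. At time $-s$ there are at least $cD$ polaritons in the block. We discard the following:

1. Those counted by $\mathcal N_r$ at time $-s$ or $s$. There are at most $C\eta D$.
2. Pairs that travel a distance $\ell$ from the block, or that make or receive an irregular hop. Regular hops keep a pair clean, and one irregular hop spoils at most two pairs. There are at most $C\sigma D$.
3. Pairs for which more than $r/8$ hops occur within distance $r/2$ of the start during the first $s_0+2$ units of time, or similarly at the end. These balls are disjoint, so there are at most $CDs_0/r=o(D)$.

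The remaining pairs give applicable updates. Their starting points are mutually $r$-separated, and so are their end points. During the first $s_0+2$ units of time, other polaritons stay at distance at least $r/4$ from the start. A special proposal stays within $r/8$ of it with probability $1-o(1)$. The same holds at the end.

For the intervening times, let $O_k$ be the set of sites of $B^{4\ell}$ occupied at some moment in $[k,k+1]$. By Eq. (19), $\sum_k|O_k|\le C\tau D$ on average over the blocks.

Consider a time at distance $j$ from the nearer of $\pm s$. If $j\le s/2$, sum Eq. (18) over the $r$-separated end points. The expected number of special proposals that visit a given site is then at most $C(r^{-3}+j^{-3/2})$. If $j>s/2$, average Eq. (18) over the time-zero site $z$. This gives $C\ell^{-3}$ for each of at most $C\ell^3/r^3$ pairs. Averaging over $s$, the overlap probabilities sum to at most

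$$C\left(r^{-3}+\tau^{-1}s_0^{-1/2}\right)\tau D+o(D)=\left[C\sigma/\eta+o(1)\right]D.\tag{20}$$

Fix $\eta$ small, and then take $\sigma$ small compared with $p\eta$. Markov's inequality leaves at least $2c_1D$ mobile updates on average, for a constant $c_1>0$. A block has at most $CD/\eta$ of them for any $s$. Hence a fixed positive fraction of the blocks satisfy the first condition of richness. For large $C_1$, Eq. (19) shows that a smaller fraction violate the second. Some block is therefore rich. ∎

### Independent Pairs at Time Zero

**Lemma 5.** *Fix $m\ge2$ and $\delta>0$. For small $\varepsilon$, and then small $\kappa$, the distribution $\Psi^2$ is an average of distributions $\pi_{\mathcal G}$ over a random environment $\mathcal G$ with these properties.*

1. *Each block is good or bad, and $\mathbb P(\text{all blocks of }S\text{ are bad})\le\delta^{|S|}$ for every set $S$.*
2. *Each good block owns $m$ free pairs. Under $\pi_{\mathcal G}$, each independently chooses its own block or one of the six neighbours, uniformly.*
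3. *Each block $v$ has $M_v$ distinguished sites, called ports, at least as many as the free pairs that can choose it. The pairs choosing $v$ occupy a uniformly random subset of its ports, as two photons each. The other ports are empty, and the rest of the configuration is fixed by $\mathcal G$.*

*Proof.* Sample a history $\omega$ from $\mathbb P$. Independently, sample a Poisson family of updates with intensity $\lambda_0/(D\tau)$ per site and per unit $s$. Perform them in order of increasing $s$. The final history again has law $\mathbb P$.

Because of this ordering, earlier updates change neither the liveness nor the end configurations of later ones. All proposals can therefore be drawn in advance. Declare each live update special with probability $\theta$, in which case its proposal has law $q_*$. Otherwise use the law $(q-\theta q_*)/(1-\theta)$.

In each block with at least $m$ special updates that are mobile in $\omega$, *select* the first $m$. We generate their proposals in three steps:

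- Give every block $M=7m$ ports, located at independent uniform sites.
- For each selected update and each port of its seven blocks, draw a *candidate* from $q$, conditioned on having two photons at that port at time zero.
- Let each selected update choose one of its seven blocks uniformly. Within each block, assign distinct ports uniformly to the updates choosing it. Each update proposes the corresponding candidate.

Distinct ports have independent locations, so these proposals are independent with law $q_*$, as required.

Updates more than 10 blocks apart cannot interfere, and we call the others nearby. A block is *good* if it has $m$ selected updates and:

- no other nearby live update concerns any of their pairs;
- none of their candidates overlaps another polariton in $\omega$, a proposal of an unselected update, or a candidate of another selected update through a different port.

The selected pairs of good blocks are the free pairs. Let $\mathcal G$ contain all the random data except their choices of block and port. Remove from the lists the ports assigned to selected updates of bad blocks, and all ports that no free pair can reach.

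Whatever choices the free pairs make, their proposals are accepted and do not affect the outcome of any other update. This follows by induction along the order of the updates. Properties 2 and 3 follow.

For property 1, fix $\omega$ and a rich block. We show that it is bad with probability at most any prescribed $\delta_1>0$.

Its number of special mobile updates is Poisson with mean at least $\theta c_1\lambda_0$. Its candidates overlap $\omega$ with total probability at most $49mMp$. We choose $p$ small, then $\sigma$, and then $\lambda_0$ large, so that these two failures have total probability at most $\delta_1/2$.

The other failures have probability $o(1)$. The mean number of nearby live updates is at most $C_1\lambda_0$. The mobile updates have intensity at most $C\lambda_0/(\eta\tau)$ per unit $s$. Hence the probability that a mobile update and another nearby live update have times within $s_0+2$ of each other is $O(s_0/\tau)$. The probability that they concern the same pair is $O(1/D)$.

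Suppose neither event occurs. Every proposal or candidate, averaged over its port, has law at most $7q/\theta$, and those through different ports are independent. Of any two such paths, the longer is at least $s_0$ from its end times throughout their common interval. By Eq. (18), their overlap probability is at most

$$C\theta^{-2}\sum_{k\ge s_0}k^{-3/2}+o(1)=o(1).$$

The expected number of comparisons is bounded, so the failure probability is at most $\delta_1$ for small $\varepsilon$.

Given $\omega$, goodness is independent between blocks at least 30 apart. Any set $S$ contains such a separated subset $S'$ with $|S'|\ge c|S|$. Summing over which blocks of $S'$ fail to be rich, Lemma 4 gives

$$\mathbb P(\text{all blocks of }S\text{ are bad})\le\left(\delta_1+Ce^{-c\sigma D}\right)^{|S'|}.$$

Since $D\to\infty$, this proves property 1. ∎

### Long-Range Order of Pairs

**Shifting a chain of pairs.** Let $Y+x$ denote a configuration $Y$ with two photons added at an empty site $x$. All terms in $\langle a_x^{\dagger2}a_y^2\rangle$ are non-negative. For $x\ne y$, the Cauchy-Schwarz inequality gives

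$$\langle a_x^{\dagger2}a_y^2\rangle\ge\sum_Y\Psi(Y+x)\Psi(Y+y)\ge\mathbb E\sum_Y\sqrt{\pi_{\mathcal G}(Y+x)\pi_{\mathcal G}(Y+y)}.$$

Fix $\mathcal G$ and two distinct good blocks $v_1,v_2$. Let $\varpi(\mathbf n)$ be the distribution of the numbers of free pairs in all blocks. Write $\varpi_i(\mathbf n)=\varpi(\mathbf n+\mathbf 1_{v_i})$.

Sum over $x\in v_1$, $y\in v_2$ and all $Y$ with given $\mathbf n$. By property 3, the result is $\sqrt{\varpi_1\varpi_2}$ times $\prod_{i=1,2}\sqrt{(n_{v_i}+1)(M_{v_i}-n_{v_i})}$. This product is at least one whenever $\varpi_1\varpi_2>0$. Thus

$$\sum_{x\in v_1,\,y\in v_2}\langle a_x^{\dagger2}a_y^2\rangle\ge\mathbb E\,\mathcal A,\qquad\mathcal A=\sum_{\mathbf n}\sqrt{\varpi_1(\mathbf n)\varpi_2(\mathbf n)},\tag{21}$$

where we set $\mathcal A=0$ if either block is bad.

Let $\gamma$ be a random self-avoiding route of good blocks from $v_1$ to $v_2$. In each of its blocks except the last, pick one free pair uniformly. We condition the picked pairs in two ways: either all remain in their own blocks, or all move to the next block of $\gamma$. The resulting counts are $\mathbf n+\mathbf 1_{v_1}$ and $\mathbf n+\mathbf 1_{v_2}$ respectively, with the *same* law $\rho(\mathbf n)$ after averaging over the route and the picks.

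Each conditioning has a density that is a product of factors $7\cdot\mathbf 1(\text{prescribed choice})$. For two independent routes, the expected product of these densities is at most $7$ to the power of the number of shared pairs. At a common block the same pair is picked with probability $1/m$. Passing from the choices to the counts cannot increase a second moment, so

$$\sum_{\mathbf n}\frac{\rho^2}{\varpi_i}\le\mathcal X:=\mathbb E_{\gamma,\gamma'}(1+6/m)^{|\gamma\cap\gamma'|},\qquad i=1,2.\tag{22}$$

Hölder's inequality, applied to $\rho=(\varpi_1\varpi_2)^{1/4}(\rho^2/\varpi_1)^{1/4}(\rho^2/\varpi_2)^{1/4}$, gives $\mathcal A\ge1/\mathcal X$. It remains to construct routes for which $\mathcal X$ is bounded.

**Routes that rarely meet.** Distances are now counted in blocks. We use two published results. Sites are called $*$-adjacent if they are at distance one in the maximum norm.

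- There is a process $S_k$ on $\mathbb Z$, with $S_0=0$ and steps $\pm1$, such that $\mathbb P(S_{k+j}=x\mid S_0,\dots,S_k)\le Cj^{-3/4}$ for all $k\ge0$, $j\ge1$ and $x$ [12].
- Let a finite set in $\mathbb Z^3$ be $*$-connected. The sites that are $*$-adjacent to it, and are joined to infinity by nearest-neighbour paths avoiding it, form a nearest-neighbour connected set [20]. We call this its outer boundary.

Let $L'$ be the number of blocks along each side, and suppose that $1\le|v_1-v_2|\le L'/100$. By symmetry, take $v_2-v_1=(n,y_2,y_3)$ with $|y_2|,|y_3|\le n$. Using independent copies $S,\widetilde S$ of the process, define the points

$$v_1+\Big(k,\ \lfloor ky_2/n\rfloor+S_{\min(k,n-k)},\ \lfloor ky_3/n\rfloor+\widetilde S_{\min(k,n-k)}\Big),\qquad0\le k\le n.$$

Join successive points by shortest lattice paths to obtain a path $\gamma_0$. For two independent such paths,

$$I:=\sum_{v\in\gamma_0,\,v'\in\gamma_0'}e^{-|v-v'|}\le C\sum_{k\ge0}e^{-c\left(|S_k-S_k'|+|\widetilde S_k-\widetilde S_k'|\right)}.$$

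Given the primed processes and the unprimed ones up to any step, the expected remainder of the last sum is at most $1+C\sum_jj^{-3/2}$. Expanding powers of the sum in ordered indices gives $\mathbb E I^j\le j!\,C^j$. There is therefore a fixed $\lambda>0$ such that

$$\mathbb E\,e^{2\lambda I}\le2,\tag{23}$$

uniformly in $v_1$ and $v_2$.

**Detours.** Identify the box of side $L'/2$ centred at $v_1$ with a subset of $\mathbb Z^3$, and regard all blocks outside it as good. Let $\mathcal E$ be the event that $v_1$ and $v_2$ are good, neither is enclosed by a bad $*$-cluster, and no such cluster has more than $L'/100$ blocks. Counting connected sets and using property 1 gives $\mathbb P(\mathcal E)\ge1/2$ for small $\delta$ and large $L$.

On $\mathcal E$, follow $\gamma_0$. Whenever it meets a bad cluster, move along the outer boundary to the point just after its last visit to that cluster. Erasing loops gives a route $\gamma$ of good blocks inside the box.

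Group the bad blocks into *islands*, connected by steps of length at most two. A block common to $\gamma$ and $\gamma'$ either lies on both $\gamma_0$ and $\gamma_0'$, or is $*$-adjacent to an island that comes within distance one of both. An island of $k$ blocks is $*$-adjacent to at most $27k$ blocks.

Choose $m$ so that $1+6/m\le\min(e^\lambda,2^{1/27})$. The blocks on both original paths then contribute at most $e^{\lambda I}$ to Eq. (22). The islands contribute at most $\prod(1+2^k)$, with one factor for each relevant island of size $k$.

Expand this product and apply property 1, using the fact that islands are disjoint. An island near both $v$ and $v'$ has $k\ge|v-v'|/2$, and there are at most $C^k$ possible islands of that size near $v$. The expectation of the product is therefore at most

$$\exp\Big(\sum_{v\in\gamma_0,\,v'\in\gamma_0'}\ \sum_{k\ge\max(1,|v-v'|/2)}(C\delta)^k\Big)\le e^{\lambda I}$$

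for small $\delta$. By Eq. (23), $\mathbb E[\mathbf 1_{\mathcal E}\mathcal X]\le2$. Hence

$$\mathbb E\,\mathcal A\ge\frac{\mathbb P(\mathcal E)^2}{\mathbb E[\mathbf 1_{\mathcal E}\mathcal X]}\ge\frac18.$$

This holds for at least $c(L/\ell)^6$ pairs of blocks. Summing Eq. (21) over them bounds the left side of Eq. (8) below by $c\ell^{-6}=cR^{-6}\varepsilon^3$.

The parameters have been chosen in the order $\lambda,m,\delta,R,\eta,p,\sigma,\lambda_0,\varepsilon,\kappa$, and none depends on $L$. The requirements on $\kappa$ are uniform for $\varepsilon\in[\varepsilon_1,\varepsilon_0]$, where $\ell$ and $\tau$ are bounded. This proves Theorem 2. ∎

### Collapse of the Band for $\beta>\beta_c$

For $u<0$, write $u\nu_x\nu_y=\frac12|u|(\nu_x-\nu_y)^2+\frac12u(\nu_x+\nu_y)$. Equation (10) then gives

$$\kappa^{-2}U^\dagger HU\ge\frac K{2\kappa^2}+\frac{|u|}2\sum_{e=xy}(\nu_x-\nu_y)^2-(\varepsilon-3u)\sum_x\nu_x-C\kappa L^3.$$

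Using the empty and fully paired states as trial states gives $\kappa^{-2}E\le[\min(0,3u-\varepsilon)+C\kappa]L^3$. Comparing the two bounds yields the density statement of Theorem 3. It also shows that, in the state $U^\dagger\Psi$, the lattice averages of $(\nu_x-\nu_y)^2$ and $\kappa^{-2}K_x$ are at most $C\kappa$.

Since $U=1+O(\kappa)$ locally and $\Psi$ is translation invariant, $\mathbb P(n_x\ne n_{x'})\le C\kappa$ for every pair of neighbours $x,x'$. Choose $x'\ne y$. The operator $a_x^{\dagger2}a_y^2$ cannot connect two configurations that both have $n_x=n_{x'}$. The Cauchy-Schwarz inequality and the moment bounds following Eq. (17) give $|\langle a_x^{\dagger2}a_y^2\rangle|\le C\kappa^{1/2}$, which proves Theorem 3. ∎
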